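\documentclass[hidelinks,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\G}{\mathbb{G}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\DeclareMathOperator{\wsat}{wsat}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\Var}{Var}

\title{\bf Weak saturation and the rank of the fundamental group\\ of random complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to polylogarithmic factors, the smallest number of generators of the fundamental group of a random $2$-complex. It is $p^{-3}$ for the clique complex of $\G(n,p)$ when $n^{-1/2}\le p\le n^{-1/3}(\ln n)^{-3}$, and $\theta^{-2}$ for the Linial--Meshulam complex with face probability $n^{-1}\le\theta\le n^{-1/2}(\ln n)^{-4}$. The number of generators bounds weak saturation numbers from below, and this bound turns out to be tight. For every $\ell\ge3$ and all $p\ge 2\ln n/n$, we show that $\wsat(\G(n,p),C_\ell)$ is $n+\min\{n^2p,p^{-\ell/(\ell-2)}\}$ and that the threshold for its stability is $n^{-1+2/\ell}$, again up to polylogarithmic factors. The main tool is a deterministic theorem: if small sets of relators of a presentation expand, then all subgroups with few generators are free.\\[3mm]
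\noindent{\bf AMS Mathematics Subject Classification (2020):} 05C80, 05C35, 20F67, 60K35.
\end{abstract}

\section{Introduction}

Let $G$ and $F$ be graphs. Declare some edges of $G$ {\sl active}, and then repeatedly activate any edge which is the only inactive edge of a copy of $F$ in $G$. This is the {\sl $F$-bootstrap percolation process} of Bollob\'as \cite{Bol}. The least number of initial edges from which the process reaches all of $G$ is the {\sl weak saturation number} $\wsat(G,F)$.

We write $\G(n,p)$ for the binomial random graph, and `whp' for `with probability tending to $1$ as $n\to\infty$'. Kor\'andi and Sudakov \cite{KS} showed that the weak saturation number of a clique is {\sl stable}: whp $\wsat(\G(n,p),K_s)=\wsat(K_n,K_s)$ for constant $p$. They asked what happens for smaller $p$. Bidgoli, Mohammadian, Tayfeh-Rezaie and Zhukovskii \cite{BMTZ} proved that stability has a threshold, estimated it, and bounded $\wsat(\G(n,p),K_s)$ from above for all $p$. For triangles their bound is $n+p^{-3}(\ln n)^{4+o(1)}$, while their lower bound for $n^{-1/2}\ll p\ll n^{-1/3}$ is of order $n$. The threshold for stars was found in \cite{KZ}. For the cycle $C_\ell$, the results of \cite{KMMT} give stability when $p\ge n^{-\varepsilon}\ln n$, with some $\varepsilon\le1/(2\ell+1)$.

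Cohen Antonir, Peled, Shapira, Tyomkyn and Zhukovskii \cite{CPSTZ} showed that the threshold for triangles is $n^{-1/3-o(1)}$. They observed that if a spanning tree activates $G$, then the clique complex of $G$ is simply connected, which whp fails for $p\le n^{-1/3-\varepsilon}$ \cite{Bab,CFH}. This shows that one edge beyond a spanning tree is needed. The same reasoning bounds the number of extra edges from below by the {\sl rank} of the fundamental group, that is, by its smallest number of generators.

To our knowledge, no polynomial lower bound on this rank was available once the first homology vanishes. For the clique complex, homology modulo $2$ vanishes already at $p=n^{-1/2+o(1)}$ \cite{DHK}. The same difficulty arises for the Linial--Meshulam complex \cite{LM}, in which every triangle of $K_n$ is filled with probability $\theta$. Its fundamental group has trivial abelianization for $\theta\gg\ln n/n$ \cite{LP}, but remains nontrivial until $\theta=n^{-1/2+o(1)}$ \cite{BHK}.

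In this paper, we determine both the rank and the weak saturation number up to polylogarithmic factors. Let $\X_\ell(n,p,\theta)$ be obtained from $\G(n,p)$ by attaching a disc to each $\ell$-cycle independently with probability $\theta$, and put
\begin{equation}\label{eq:L}
L=\big(p^{\ell}\theta^{2}\big)^{-\frac1{\ell-2}},\qquad m=\min\{n^2p,L\}.
\end{equation}
Our main result, Theorem \ref{thm:main}, says that if $np\ge2\ln n$ and $L\ge n(\ln n)^7$, then whp $X=\X_\ell(n,p,\theta)$ satisfies
$$\frac{c\,m}{(\ln n)^3}\le\rk\pi_1(X)\le\wsat(X)-n+1\le Cm(\ln n)^2,$$
where $\wsat(X)$ refers to activation along the filled cycles. So the rank is about $p^{-3}$ for the clique complex and about $\theta^{-2}$ for the Linial--Meshulam complex. In both models it decreases polynomially until it is about $n$, and then the group becomes trivial within a polylogarithmic window of densities. The triangle bound of \cite{BMTZ} is therefore tight up to polylogarithmic factors, and it stays tight if the extra edges may be replaced by loops of arbitrary length and activation by arbitrary homotopies. We also obtain $\wsat(\G(n,p),C_\ell)$ at all densities $p\ge2\ln n/n$, and we show in Theorem \ref{thm:threshold} that the stability threshold for $C_\ell$ is $n^{-1+2/\ell}$, both up to polylogarithmic factors.

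The lower bound rests on Theorem \ref{thm:group}. Suppose that a presentation has short relators and that, in any $t\le M$ of them, at least $t/\beta$ generators occur just once. The theorem says that every subgroup generated by $cM/(\beta^2\ln M)$ elements is then free. Earlier freeness theorems of this type assume that all nontrivial elements move points far compared with the hyperbolicity constant \cite{Gro,KW,AD}, or concern long random relators over a fixed alphabet \cite{AO,Tsai}. Neither situation occurs here. From this literature we borrow the use of minimal labeled graphs, due to Arzhantseva and Ol'shanskii \cite{AO}. As in \cite{BHK}, we rely on a local-to-global principle of Gromov.

Section \ref{sec:prelim} collects notation and known results. The theorem on presentations is proved in Section \ref{sec:group} and applied to random complexes in Section \ref{sec:lower}. Section \ref{sec:upper} contains the matching upper bound, and Section \ref{sec:threshold} deals with the stability threshold. A counting lemma is proved in Appendix \ref{app}.

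\section{Preliminaries}\label{sec:prelim}

Throughout, $\ell\ge3$ is fixed. The positive constants $c,C$ and those implicit in $O$, $\Omega$ and $\Theta$ depend only on $\ell$.

An {\sl $\ell$-complex} $X$ is a graph together with a family of its $\ell$-cycles, called {\sl cells}, to each of which a disc is attached. We denote by $\wsat(X)$ the least number of edges that activate all edges when only cells may be used. To generate $\X_\ell(n,p,\theta)$, we {\sl mark} each $\ell$-cycle of $K_n$ independently with probability $\theta>0$ and take as cells the marked cycles of $\G(n,p)$. Thus $\wsat(\X_\ell(n,p,1))=\wsat(\G(n,p),C_\ell)$. The complex $\X_3(n,p,1)$ is the $2$-skeleton of the clique complex, and $\X_3(n,1,\theta)$ is the Linial--Meshulam complex. The following lemma is the quantitative form of the observation from \cite{CPSTZ}.

\begin{lemma}\label{lem:rank}
Let $X$ be a connected $\ell$-complex on $n$ vertices and let $H$ be a spanning subgraph that activates all edges. Then $H$ is connected and $\pi_1(H)\to\pi_1(X)$ is onto. In particular, $\wsat(X)\ge n-1+\rk\pi_1(X)$.
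\end{lemma}

\begin{proof}
A newly activated edge is homotopic in $X$, with fixed endpoints, to a path of edges that were active earlier. By induction, every edge is homotopic to a walk in $H$. Finally, $\pi_1(H)$ has rank $|E(H)|-n+1$.
\end{proof}

Besides the inequalities of Markov, Chebyshev and Chernoff, we need the following three results.

\begin{theorem}[Harris and Janson inequalities; Section 2.2 of \cite{JLR}]\label{thm:janson}
Choose the elements of a finite set independently. For subsets $S_1,\ldots,S_k$, let $I_i$ indicate that all of $S_i$ is chosen, and let $Y=\sum_iI_i$ and $\overline\Delta=\sum_{(i,j):\,S_i\cap S_j\ne\varnothing}\E[I_iI_j]$. Then
$$\prod_i\big(1-\E[I_i]\big)\le\Prob[Y=0]\le\exp\big(-\E[Y]^2/\overline\Delta\big).$$
\end{theorem}

\begin{theorem}[Efron--Stein inequality; Theorem 3.1 of \cite{BLM}]\label{thm:ES}
Let $Y$ be a function of independent Bernoulli variables with means $q_i$, and let $\nabla_iY$ be the change in $Y$ when the $i$-th variable is switched from $0$ to $1$. Then $\Var[Y]\le\sum_iq_i\E[(\nabla_iY)^2]$.
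\end{theorem}

\begin{theorem}[Theorem 5.2 of \cite{LR}]\label{thm:spectral}
Let $\mathbf A$ be the adjacency matrix of $\G(n,p)$ and $\mathbf J$ the all-ones matrix. If $np\ge\ln n$, then whp $\|\mathbf A-p\mathbf J\|=O(\sqrt{np})$.
\end{theorem}

Distances in a $2$-complex are measured between vertices in its underlying graph, which may have loops and multiple edges. We write $[x,y]$ for a geodesic from $x$ to $y$, and $(x|y)_w=\frac12(d(w,x)+d(w,y)-d(x,y))$. A geodesic triangle is {\sl $\delta$-slim} if each vertex of each side is within distance $\delta$ of the union of the other two sides. We call a graph {\sl $\delta$-hyperbolic} if all its geodesic triangles are $\delta$-slim and all vertices $x,y,z,w$ satisfy
\begin{equation}\label{eq:four}
(x|y)_w\ge\min\{(x|z)_w,(z|y)_w\}-\delta,
\end{equation}
or equivalently
\begin{equation}\label{eq:four2}
d(x,y)+d(z,w)\le\max\{d(x,z)+d(y,w),\,d(x,w)+d(y,z)\}+2\delta.
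\end{equation}
Each side of a geodesic quadrilateral then lies within $2\delta$ of the other three. Slimness and \eqref{eq:four} imply each other up to an absolute factor in $\delta$, and the derivation of \eqref{eq:four} uses only triangles with corners among $x,y,z,w$. So Gromov's local-to-global principle, also called the Cartan--Hadamard theorem, may be stated as follows.

\begin{theorem}[\cite{Gro,DG}; Theorem A.1 of \cite{Cou}]\label{thm:CH}
There is an absolute integer constant $C_0\ge1$ with the following property. Let $\Delta\ge1$ and let $Y$ be a simply connected $2$-complex whose faces have at most $\Delta$ sides. If all geodesic triangles of perimeter at most $C_0\Delta$ are $\Delta$-slim, then the graph of $Y$ is $C_0\Delta$-hyperbolic.
\end{theorem}

\section{Free subgroups of expanding presentations}\label{sec:group}

In this section, $\langle A\mid R\rangle$ is a finite presentation of a group $Q$ in which every relator is a nonempty word of length at most $\ell$ that involves no generator twice, whatever the signs. A generator is {\sl free in} $Z\subseteq R$ if it occurs in exactly one relator of $Z$. For $M\ge2$ and $\beta\ge1$, the presentation is {\sl $(M,\beta)$-expanding} if every $Z\subseteq R$ with $|Z|\le M$ has at least $|Z|/\beta$ free generators.

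\begin{theorem}\label{thm:group}
There is $c=c(\ell)>0$ such that the following hold whenever $\langle A\mid R\rangle$ is $(M,\beta)$-expanding and $1\le k\le cM/(\beta^2\ln M)$.
\begin{enumerate}
\item[{\rm(i)}] The group $Q$ is torsion-free and hyperbolic. If $|R|>|A|$, then $Q$ is not free.
\item[{\rm(ii)}] Any set of at most $M/(6\beta)$ elements of $A$ generates a free subgroup of $Q$.
\item[{\rm(iii)}] Any $k$ elements of $Q$ generate a free subgroup of $Q$.
\end{enumerate}
\end{theorem}

For the proof, put $h=\lceil2\ell^2\beta\ln M\rceil$ and $\delta=4C_0h$. We choose $c$ so that
\begin{equation}\label{eq:room}
700\beta\delta k\le M.
\end{equation}

Let $K$ be the presentation complex. Its universal cover $\widetilde K$ has the Cayley graph of $Q$ as underlying graph. A {\sl labeled complex} is a $2$-complex whose edges are oriented and labeled by generators and whose faces are labeled by relators, so that the boundary of each face reads its label. It is {\sl reduced} if no edge lies on two distinct faces with the same label. Since no relator repeats a generator, two such faces would be mirror images across that edge, so this is the usual notion. Every cover of $K$ is reduced. A {\sl diagram} is a finite, planar, simply connected labeled complex.

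We use two classical facts. By van Kampen's lemma \cite[Chapter V]{LS}, a word which is a consequence of $Z\subseteq R$ is the boundary label of a reduced diagram with face labels in $Z$. Also, if no labeled $2$-sphere is reduced, then $K$ is aspherical \cite{Ger}.

A {\sl chain} is a finite set $F$ of faces. Its boundary $\partial F$ is the set of edges lying on an odd number of faces of $F$, and its {\sl shadow} $\sh(F)\subseteq R$ is the set of labels of its faces. Sums are taken modulo $2$, and a walk appearing in a sum stands for the set of edges that it traverses an odd number of times. A chain with a small shadow may have arbitrarily many faces, but the next lemma shows that it is thin.

\begin{lemma}\label{lem:thin}
Let $F$ be a chain in a reduced complex with $|\sh(F)|\le M$.
\begin{enumerate}
\item[{\rm(i)}] Every generator that is free in $\sh(F)$ labels an edge of $\partial F$. Hence $|\sh(F)|\le\beta|\partial F|$.
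\item[{\rm(ii)}] Every vertex of a face of $F$ is within distance $h$ of $\partial F$.
\item[{\rm(iii)}] If $\partial F=\gamma+P$ for a geodesic $\gamma$ and a walk $P$ with the same endpoints, then every vertex of $\gamma$ is within distance $4h$ of $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
An edge whose label is free in $\sh(F)$ lies on at most one face of $F$, since the complex is reduced. This gives (i).

Let $Z_0=\sh(F)$, and obtain $Z_{i+1}$ from $Z_i$ by deleting all relators that contain a generator free in $Z_i$. At least $|Z_i|/(\ell\beta)$ relators are deleted, so $Z_i=\varnothing$ for $i>\ell\beta\ln M$. A face of $F$ with label in $Z_i\setminus Z_{i+1}$ has an edge whose label is free in $Z_i$. This edge either belongs to $\partial F$ or lies on another face of $F$, whose label is then not in $Z_i$. By induction, all vertices of the face are within distance $\ell(i+1)\le h$ of $\partial F$. This gives (ii).

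For (iii), let $\gamma$ start at $x$, suppose that $z\in\gamma$ has $d(z,P)>4h$, and put $t=d(x,z)$. Consider a vertex $u$ of a face of $F$ with $d(x,u)=t$. If $u$ is within $h$ of $\gamma$, then $d(u,z)\le2h$. Otherwise $u$ is within $h$ of $P$ by (ii), and $d(u,z)>3h$. As $h\ge\ell$, no face has vertices of both kinds. Let $\omega$ be the set of edges $uv$ with $d(x,u)=t$, $d(x,v)=t+1$ and $d(u,z)\le2h$. The boundary of a face of $F$ has an even number of edges between distances $t$ and $t+1$ from $x$, and either all or none of them are in $\omega$. So $|\partial F\cap\omega|$ is even. But $\gamma$ has exactly one edge in $\omega$ and $P$ has none, a contradiction.
\end{proof}

\begin{lemma}\label{lem:disc}
In a reduced diagram, every chain $F$ with $|\partial F|\le90\delta$ satisfies $|\sh(F)|\le\beta|\partial F|$.
\end{lemma}

\begin{proof}
Every element $z$ of the cycle space of the diagram bounds a unique chain $F_z$. Call $z$ {\sl good} if $|\sh(F_z)|\le\beta|z|$. By Lemma \ref{lem:thin}(i), $z$ is good as soon as $|\sh(F_z)|\le M$. An edge-disjoint union of good elements is good, so it suffices to consider simple cycles.

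Suppose that $z$ is a simple cycle with $|z|\le90\delta$ which is not good and encloses as few faces as possible. Let $D$ be the closed disc that it bounds. An element of the cycle space of $D$ that has at most $90\delta$ edges and does not contain $z$ is an edge-disjoint union of simple cycles enclosing fewer faces, and so it is good.

If $|z|\le89\delta$, take a face $f$ of $D$ with an edge on $z$. Then $z+\partial f$ is good, and $|\sh(F_z)|\le90\beta\delta+1\le M$, a contradiction. So $|z|>89\delta$, and every closed walk in $D$ shorter than $z$ is good. By Lemma \ref{lem:thin}(iii), applied in $D$, all geodesic triangles of $D$ with perimeter at most $\delta$ are $4h$-slim. By Theorem \ref{thm:CH}, $D$ is $\delta$-hyperbolic.

If $z$ were isometrically embedded in $D$, then cutting it into three nearly equal parts would give a geodesic triangle which is not $\delta$-slim. So two vertices of $z$ are closer in $D$ than along $z$, and $z$ is a sum of two shorter closed walks. Both are good, whence $|\sh(F_z)|\le180\beta\delta\le M$, again a contradiction.
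\end{proof}

Call a closed walk in $\widetilde K$ {\sl tame} if its label is a consequence of at most $M$ relators. Take a reduced diagram for the label over these relators, and let $Z$ be the set of its face labels. Lemma \ref{lem:thin}(i) and the natural map of the diagram to $\widetilde K$ give the following.
\begin{itemize}
\item[(T)] The label of a tame walk is a consequence of a set $Z$ of at most $M$ relators all of whose free generators occur in that label. The walk bounds a chain in $\widetilde K$ with shadow contained in $Z$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:group}{\rm(i)}]
By van Kampen's lemma and Lemma \ref{lem:disc}, all closed walks of length at most $90\delta$ in $\widetilde K$ are tame. By (T), Lemma \ref{lem:thin}(iii) and Theorem \ref{thm:CH}, the Cayley graph is $\delta$-hyperbolic.

Suppose that there is a reduced labeled sphere. Removing one open face leaves a reduced diagram, so Lemma \ref{lem:disc} shows that the sphere has at most $\beta\ell+1\le M$ face labels. The chain of all its faces has empty boundary, contradicting Lemma \ref{lem:thin}(i). Hence $K$ is aspherical and, being finite-dimensional, has a torsion-free fundamental group. If $Q$ is free, then $K$ is homotopy equivalent to a connected graph, and its Euler characteristic $1-|A|+|R|$ is at most $1$.
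\end{proof}

Next we treat walks of arbitrary length that use few generators.

\begin{lemma}\label{lem:taut}
Let $S\subseteq A$ with $|S|\le M/(6\beta)$. Let $P$ be a walk in $\widetilde K$ from $x$ to $y$ with all labels in $S$, and let $\gamma$ be a geodesic from $x$ to $y$.
\begin{enumerate}
\item[{\rm(i)}] If $d(x,y)\le30\delta$, then $P\gamma^{-1}$ is tame.
\item[{\rm(ii)}] Every vertex of $\gamma$ is within distance $3\delta$ of $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove both parts by induction on the length of $P$. They are clear for length at most $1$. Otherwise, let $y'$ be the vertex preceding $y$ on $P$. Part (ii) for the shorter walk ending at $y'$ and the slimness of the triangle $xy'y$ show that
\begin{equation}\label{eq:weak}
\text{every vertex of $\gamma$ is within distance $4\delta$ of $P$.}
\end{equation}

For (i), we split $P$ at a vertex $z$ into two shorter walks $P_1,P_2$ so that $d(x,z),d(z,y)\le30\delta$. If $d(x,y)<30\delta$, take $z=y'$. If $d(x,y)=30\delta$, take $z$ within $4\delta$ of the midpoint of $\gamma$, using \eqref{eq:weak}. The walks $P_1[z,x]$ and $P_2[y,z]$ are tame by induction, and the triangle $xzy$ is tame since its perimeter is at most $90\delta$. Each of these three walks uses at most $|S|+90\delta\le M/(3\beta)$ generators. By (T) and expansion, each of their labels is a consequence of at most $M/3$ relators. Hence $P\gamma^{-1}$ is tame.

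For (ii), let $z\in\gamma$. Choose $a,b\in\gamma$ at distance $7\delta$ from $z$, one on each side, and choose $a',b'\in P$ within $4\delta$ of them. If $\gamma$ ends sooner on one side, use that endpoint for both chosen vertices on that side. In the quadrilateral $abb'a'$, the vertex $z$ is within $2\delta$ of one of $[a,a']$, $[a',b']$, $[b',b]$. Each of $[a,a']$ and $[b',b]$ is either at distance at least $3\delta$ from $z$ or a single vertex of $[a',b']$. So $z$ is within $2\delta$ of $[a',b']$. As $d(a',b')\le22\delta$, part (i) applies to the subwalk of $P$ between $a'$ and $b'$. By (T) and Lemma \ref{lem:thin}(iii), $[a',b']$ lies within $4h\le\delta$ of $P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:group}{\rm(ii)}]
Let $S\subseteq A$ with $|S|\le M/(6\beta)$. Consider the sets of at most $M$ relators all of whose free generators lie in $S$. Each has size at most $\beta|S|\le M/6$, so this family is closed under unions and has a largest member $Z^*$. By Lemma \ref{lem:taut}(i) and (T), every word over $S$ that is trivial in $Q$ is a consequence of $Z^*$. So the subgroup of $Q$ generated by $S$ is isomorphic to a subgroup of $\langle A\mid Z^*\rangle$. The latter group is free, because we may repeatedly eliminate a free generator together with the relator containing it.
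\end{proof}

It remains to handle generating sets that consist of arbitrary long words.

\begin{proof}[Proof of Theorem \ref{thm:group}{\rm(iii)}]
Let $H\le Q$ be generated by $k$ elements. Since $Q$ is torsion-free, we may assume that $H$ is not cyclic. Consider the finite connected graphs of cycle rank at most $k$, with oriented edges labeled by $A$, in which the labels of the closed walks at a vertex represent exactly the elements of a conjugate of $H$. A bouquet of cycles is one such graph. Let $\Gamma$ be one with the fewest edges. It has no vertex of degree $1$ and is not a cycle. So its vertices of degree at least $3$ cut it into at most $3k$ {\sl arcs}. By a {\sl segment} we mean a sequence of consecutive edges of an arc. Minimality gives the following exchange property.
\begin{itemize}
\item[(E)] Let $W=W_1JW_2$ be a walk in $\Gamma$, where $J$ is a segment and $W_1,W_2$ use no edge of $J$. Then a walk in $\widetilde K$ with the same label has its endpoints at distance at least $|J|$.
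\end{itemize}
Indeed, join the endpoints of $W$ by a new path that reads a shortest word equal in $Q$ to the label of $W$, identifying them if this word is empty. The ends of $J$ are now joined by a walk that avoids $J$ and represents the same element. So the edges and interior vertices of $J$ can be deleted. The resulting graph is connected, has cycle rank at most $k$ and represents the same subgroup, which proves (E). In particular, arcs read geodesic words.

Put $r=9\delta$. Call an arc {\sl long} if it has at least $4r$ edges, and {\sl short} otherwise. On every long arc fix a {\sl midpoint}, which is a vertex at least $2r$ edges away from both ends. Let $S$ be the set of labels on the short arcs and on the first and last $r$ edges of the long arcs. Then $|S|\le12kr\le M/(6\beta)$ by \eqref{eq:room}.

Attach a disc to $\Gamma$ along every closed walk that uses only short arcs and whose label is trivial in $Q$. The fundamental group $\Pi$ of the resulting space is a free product of a free group and groups isomorphic to subgroups of $\langle S\rangle\le Q$. By part (ii), $\Pi$ is free. The labels define a homomorphism from $\Pi$ onto a conjugate of $H$, and it suffices to show that it is injective.

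Suppose not. Among the closed walks representing, up to conjugacy, a nontrivial element of the kernel, take one that traverses long arcs the fewest times. It has the form $\alpha_1P_1\cdots\alpha_tP_t$ with $t\ge1$, where the $\alpha_i$ are oriented long arcs and the $P_i$ are possibly empty walks along short arcs. Moreover, with indices modulo $t$, if $\alpha_{i+1}$ is the reverse of $\alpha_i$, then the label of $P_i$ is nontrivial in $Q$. Lift this walk to a closed walk in $\widetilde K$, keeping the same names for its pieces. Let $m_i$ be the midpoint of the lifted $\alpha_i$. Let $J_i$ consist of its last $r$ edges, and let $u_i$ be the first vertex of $J_i$. We claim that
\begin{equation}\label{eq:near}
d\big(u_i,[m_i,m_{i+1}]\big)\le2\delta.
\end{equation}

Consider the geodesic quadrilateral formed by the second half of $\alpha_i$, a geodesic joining the ends of $P_i$, the first half of $\alpha_{i+1}$, and $[m_i,m_{i+1}]$. If $u_i$ were within $2\delta$ of the second side, it would be within $5\delta$ of $P_i$ by Lemma \ref{lem:taut}(ii), contradicting (E) for $J_i$. So if \eqref{eq:near} fails, then $u_i$ is within $2\delta$ of a vertex $u'$ on the first half of $\alpha_{i+1}$. By (E), this half must use an edge of $J_i$ in $\Gamma$, and so $\alpha_{i+1}$ is the reverse of $\alpha_i$ in $\Gamma$.

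Let $g\in Q$ translate the first vertex of $P_i$ to its last vertex. Then $g\ne1$, and $g$ maps the lifted $\alpha_i$ to the reverse of the lifted $\alpha_{i+1}$. Let $r'$ be the distance from the end of $P_i$ to $u'$. In $\Gamma$, the walk from $u_i$ to $u'$ traverses a segment of length $|r-r'|$ exactly once. By (E), $d(u',gu_i)=|r-r'|\le2\delta$. Hence $\gamma=[u_i,gu_i]$ has length at most $4\delta$. The walk $J_iP_i(gJ_i)^{-1}$ has all labels in $S$, so Lemma \ref{lem:taut}(i) and (T) give a chain with boundary $J_i+P_i+gJ_i+\gamma$ and shadow of size at most $M$.

Project this chain modulo $2$ to the cover $K_g=\langle g\rangle\backslash\widetilde K$ of $K$. We get a chain $F$ with $|\sh(F)|\le M$ and $\partial F=\overline P+\overline\gamma$, where the closed walks $\overline P$ and $\overline\gamma$ are the images of $P_i$ and $\gamma$. Suppose that $d(\overline P,\overline\gamma)>3h$. By Lemma \ref{lem:thin}(ii), each face of $F$ then lies entirely within distance $h$ of $\overline P$ or entirely within distance $h$ of $\overline\gamma$. The faces of the second kind form a chain with boundary $\overline\gamma$. This is impossible, since $\overline\gamma$ generates $\pi_1(K_g)\cong\langle g\rangle\cong\mathbb Z$ and so is nonzero in homology modulo $2$.

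Thus $d(\overline P,\overline\gamma)\le3h$, and $u_i$ is within $4\delta+3h<r$ of a vertex of $g^jP_i$ for some $j\in\mathbb Z$. That vertex is reached from $u_i$ by following $J_i$ and then the lift of a walk along short arcs. This contradicts (E) and proves \eqref{eq:near}.

Let $w_i$ be the vertex of $\alpha_i$ at distance $r$ from its start. Reversing the walk shows that $d(w_i,[m_{i-1},m_i])\le2\delta$. Both $u_i$ and $w_i$ are at distance at least $r$ from $m_i$, so
$$(u_i|m_{i+1})_{m_i}\ge7\delta,\qquad(w_i|m_{i-1})_{m_i}\ge7\delta,\qquad(u_i|w_i)_{m_i}=0.$$
It follows that $d(m_i,m_{i\pm1})\ge7\delta$, and two applications of \eqref{eq:four} give $(m_{i-1}|m_{i+1})_{m_i}\le2\delta$. Therefore,
$$d(m_{i-1},m_{i+1})\ge\max\{d(m_{i-1},m_i),d(m_i,m_{i+1})\}+3\delta.$$
Put $d_i=d(m_0,m_i)$. By \eqref{eq:four2} for $m_0,m_i,m_{i-1},m_{i+1}$, we get $\max\{d_{i-1},d_{i+1}\}\ge d_i+\delta$ for every $i$. But the sequence $d_i$ is periodic, so this fails where it attains its maximum.
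\end{proof}

\section{A lower bound on the rank}\label{sec:lower}

Let $X=\X_\ell(n,p,\theta)$, let $G$ be its graph, and let $L$ be as in \eqref{eq:L}. Put $\Lambda=n^{\ell-2}p^{\ell-1}\theta$, which is asymptotically the expected number of cells on an edge. Note that $L=n^2p\,\Lambda^{-2/(\ell-2)}$.

\begin{theorem}\label{thm:lower}
Let $np\ge2\ln n$. The following hold whp.
\begin{enumerate}
\item[{\rm(i)}] If $\Lambda\le2\ell$, then $\rk\pi_1(X)\ge cn^2p$.
\item[{\rm(ii)}] If $\Lambda>2\ell$ and $L\ge n(\ln n)^7$, then $\pi_1(X)$ has a non-free quotient in which all subgroups with at most $cL/(\ln n)^3$ generators are free. Hence $\rk\pi_1(X)\ge cL/(\ln n)^3$. Moreover, $\wsat(X)\ge cL/\ln n$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (i), let $Y$ count the edges that lie in no cell. The cycle space of $G$ has dimension at least $|E(G)|-n$, and the cells span a subspace of dimension at most $|E(G)|-Y$. As $G$ is connected whp, $\rk\pi_1(X)\ge\dim H_1(X;\mathbb F_2)\ge Y-n$. By Theorem \ref{thm:janson},
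$$\E[Y]\ge\binom n2p\big(1-p^{\ell-1}\theta\big)^{n^{\ell-2}}=\Omega(n^2p).$$
For a pair $f$ of vertices, let $N_f$ count the marked cycles through $f$ whose other edges are in $G$. Two distinct paths with the same ends that share $j$ edges share at least $j$ interior vertices. Since $np\ge1$, this gives $\E[N_f^2]=O(\Lambda+\Lambda^2)=O(1)$. Switching $f$ changes $Y$ by at most $1+\ell N_f$. Switching the mark of a cycle changes $Y$ by at most $\ell$, and only if the cycle is in $G$. By Theorem \ref{thm:ES}, $\Var[Y]=O(n^2p+n^\ell p^\ell\theta)=O(n^2p)$, and (i) follows from Chebyshev's inequality.

We turn to (ii). An edge is {\sl free in} a set $Z$ of cells if it lies in exactly one of them. A {\sl core} is a nonempty set of cells with no free edge. A set of cells is {\sl collapsible} if it contains no core. In that case it can be ordered as $\tau_1,\ldots,\tau_t$ so that each $\tau_i$ has an edge $f_i$ lying in no earlier cell. The edges of its cells other than $f_1,\ldots,f_t$ are called {\sl seeds}, and they activate $f_1,\ldots,f_t$ in this order. The main probabilistic ingredient is the next lemma, whose proof is in Appendix \ref{app}.

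\begin{lemma}\label{lem:count}
Under the assumptions of {\rm(ii)}, there is a constant $c_1>0$ such that the following holds whp for $M=c_1L$ and $\beta=20\ln n$. Every collapsible set $Z$ of at most $M$ cells has at least $|Z|/\beta$ free edges.
\end{lemma}

The complex $X$ may contain many small cores, so we have to modify it before applying Theorem \ref{thm:group}. If $t$ cells span $e$ edges and $\xi=\ell t-2e$, then the definition of $L$ gives
\begin{equation}\label{eq:weight}
p^e\theta^t=L^{t-e}(Lp)^{-\xi/2},\qquad e-t+\frac\xi2=\Big(\frac\ell2-1\Big)t.
\end{equation}

Let $Z$ be an inclusion-minimal core with $t\le M$ cells, $v$ vertices and $e$ edges, and put $\chi=v-e+t$. Then $t\ge3$, $\xi\ge0$ and the graph of $Z$ is connected. For $\tau\in Z$, the set $Z\setminus\{\tau\}$ is collapsible, has the same graph, and has at most $\ell$ free edges. By Lemma \ref{lem:count}, $t\le\ell\beta+1$. By Lemma \ref{lem:rank}, its $e-t+1$ seeds form a connected graph on the $v$ vertices, so $\chi\le2$. Call $Z$ {\sl spherical} if $\chi=2$, and {\sl exceptional} otherwise. If $Z$ is spherical, then the seeds form a tree and the complex spanned by $Z\setminus\{\tau\}$ is simply connected. So deleting $\tau$ from a complex that contains $Z$ does not change the fundamental group.

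Put $\varepsilon=n/L$ and $\eta=\varepsilon^{\ell/2-1}$. Then $\eta\le(\ln n)^{-\ell-1/2}$, $n^2\eta^2=n^\ell p^\ell\theta^2$ and $1/L\le1/(Lp)\le\varepsilon$. Let $j\in\{1,2\}$. By \eqref{eq:weight}, the expected number of copies of a fixed core with $\chi\le j$ is at most
$$n^vp^e\theta^t=\varepsilon^vL^\chi(Lp)^{-\xi/2}\le L^j\varepsilon^{v+j-\chi+\xi/2}=n^j\eta^t.$$
There are at most $(\ell t)^{\ell t}$ isomorphism types with $t$ cells, and
$$\sum_{3\le t\le\ell\beta+1}t(\ell t)^{\ell t}\eta^{t-2}=o(1),$$
because each fixed term tends to $0$ and the $t$-th term is at most $C^t(\ln n)^{2\ell+1-t/2}$. By Markov's inequality, whp only $o(n^\ell p^\ell\theta)$ cells lie in spherical cores, and the set $\mathcal E$ of cells lying in exceptional cores has size at most $n$.

As long as the complex contains a spherical core, delete one of its cells; a similar pruning is used in \cite{CF}. The resulting complex $X'$ has $\pi_1(X')\cong\pi_1(X)$. Let $\mathcal C$ be the set of cells of $X'$ outside $\mathcal E$. Every subset of $\mathcal C$ of size at most $M$ is collapsible, so Lemma \ref{lem:count} applies to it.

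We remove the exceptional cores by passing to a quotient. To preserve expansion, we use a closure argument familiar from proof complexity; see \cite{AR}. Let $S_0$ consist of the edges of a spanning tree of $G$ and the edges of the cells in $\mathcal E$, so that $|S_0|\le(\ell+1)n$. Among all $Z_0\subseteq\mathcal C$ with $|Z_0|\le M$ that have at most $|Z_0|/(2\beta)$ free edges outside $S_0$, choose a largest one, possibly empty. Lemma \ref{lem:count} gives $|Z_0|\le2\beta|S_0|\le M/2$. Let $S_1$ consist of $S_0$ and all edges of the cells in $Z_0$.

Let $Z\subseteq\mathcal C\setminus Z_0$ with $1\le|Z|\le M/2$. By maximality, $Z\cup Z_0$ has more than $(|Z|+|Z_0|)/(2\beta)$ free edges outside $S_0$. At most $|Z_0|/(2\beta)$ of them lie in cells of $Z_0$. Hence $Z$ has more than $|Z|/(2\beta)$ free edges outside $S_1$.

The group $\pi_1(X')$ is presented with the edges of $G$ as generators, and with the tree edges and the cells as relators. Let $Q$ be its quotient obtained by killing all edges of $S_1$. Then $Q=\langle A\mid R\rangle$, where $A=E(G)\setminus S_1$ and the relators are the cells of $\mathcal C\setminus Z_0$ with the letters from $S_1$ erased. By the previous paragraph, these relators are nonempty and distinct, and the presentation is $(M/2,2\beta)$-expanding.

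By Chebyshev's inequality, whp $X$ has $(1+o(1))n^2p/2$ edges and $(1+o(1))n^2p\Lambda/(2\ell)$ cells. Also, $|\mathcal E\cup Z_0|=O(n\ln n)=o(n^2p)$, as $n^2p\ge L$. Since $\Lambda>2\ell$, we get $|R|>|A|$. Parts (i) and (iii) of Theorem \ref{thm:group} now show that $Q$ is the required quotient. Finally, if a set of edges activates $X$, then its members outside $S_1$ generate $Q$. By Theorem \ref{thm:group}(ii), there are more than $M/(24\beta)$ of them.
\end{proof}

\section{An upper bound on the weak saturation number}\label{sec:upper}

We follow the plan of \cite[Theorem 5.1]{BMTZ}: start with all edges inside a small set, and attach every other vertex to this set by a single edge.

\begin{lemma}\label{lem:path}
Let $1\le j<\ell$, and let $V_0,\ldots,V_j$ be disjoint nonempty vertex sets with $|V_i|p\ge1$ for $0<i<j$. Mark the sequences in $V_0\times\cdots\times V_j$ with probability $\theta$, independently of each other and of $\G(n,p)$. Put
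$$\mu=\theta p^j\prod_{i=0}^j|V_i|,\qquad\nu=p\min_{1\le i\le j}|V_{i-1}||V_i|.$$
The probability that no marked sequence is a path of $\G(n,p)$ is at most $\exp(-2^{-\ell}\min\{\mu,\nu\})$.
\end{lemma}

\begin{proof}
We apply Theorem \ref{thm:janson}. Let $I$ be a nonempty proper subset of the edges of the path $0,1,\ldots,j$. The pairs of sequences whose common edges are at the positions $I$ contribute at most $\mu^2/\mu_I$ to $\overline\Delta$, where $\mu_I=p^{|I|}\prod_{i\in V(I)}|V_i|$. Each component of $I$ misses $0$ or $j$, so it can be shortened to a single edge by removing vertices $i$ with $0<i<j$. Hence its factor in $\mu_I$ is at least $\nu$, and $\nu\ge1$ when $j\ge2$. So $\overline\Delta\le\mu+2^j\mu^2/\nu$, and the lemma follows.
\end{proof}

We will combine this lemma with the following observation.
\begin{itemize}
\item[(C)] Let $B$ be a set of neighbors of a vertex $x$. Suppose that, for every nonempty $B'\subseteq B$ with $|B'|\le|B|/2$, some active path from $B'$ to $B\setminus B'$ forms a cell together with $x$. Then one active edge from $x$ to $B$ activates all edges from $x$ to $B$.
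\end{itemize}
If the required path is missing with probability at most $n^{-3|B'|}$ for each $x$ and $B'$, then the union bound shows that whp (C) applies to all $x$ simultaneously.

\begin{lemma}\label{lem:core}
Let $U_1,\ldots,U_\ell,W$ be fixed disjoint vertex sets with $|U_i|=u$, and let $U=\bigcup_iU_i$. Assume that $\min\{up,u^{\ell-2}p^{\ell-1}\theta\}\ge C\ln n$ for a large enough $C$. Then whp, in $\X_\ell(n,p,\theta)$, every vertex of $W$ has a neighbor in $U$, and the edges between distinct sets $U_i$ together with one edge from each vertex of $W$ to $U$ activate all edges from $W$ to $U\cup W$.
\end{lemma}

\begin{proof}
By Chernoff's inequality, whp each $x\in W$ has between $0.9up$ and $1.1up$ neighbors in each $U_i$. Fix $x$ and condition on such a neighborhood $B\subseteq U$. Let $B'\subseteq B$ with $1\le|B'|\le|B|/2$, and choose $i$ with $|B'\cap U_i|\ge|B'|/\ell$. Since $|B\setminus(B'\cup U_i)|\ge|B|/2-1.1up\ge up/4$, there is $i'\ne i$ with $|(B\setminus B')\cap U_{i'}|\ge up/(4\ell)$.

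Apply Lemma \ref{lem:path} with $j=\ell-2$, with $B'\cap U_i$ and $(B\setminus B')\cap U_{i'}$ as end sets, and with $\ell-3$ of the other sets among $U_1,\ldots,U_\ell$ in between. A sequence is marked if the cycle that it forms with $x$ is marked. We have $\min\{\mu,\nu\}=\Omega(C|B'|\ln n)$, so whp (C) applies to all $x\in W$. Thus all edges from $W$ to $U$ become active. Finally, Lemma \ref{lem:path} for the sets $\{x\},U_1,\ldots,U_{\ell-2},\{y\}$ and the union bound show that whp every edge $xy$ inside $W$ becomes active too.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\ell\ge3$ be fixed, let $np\ge2\ln n$, and let $X=\X_\ell(n,p,\theta)$. With $L$ and $m$ as in \eqref{eq:L}, whp
$$\rk\pi_1(X)\le\wsat(X)-n+1\le Cm(\ln n)^2.$$
If $L\ge n(\ln n)^7$, then whp also $\rk\pi_1(X)\ge cm/(\ln n)^3$.
\end{theorem}

\begin{proof}
The first inequality is Lemma \ref{lem:rank}, and the last assertion follows from Theorem \ref{thm:lower}. For the upper bound, put $u=\lceil C'\sqrt{L/p}\,\ln n\rceil$ with $C'$ large. Since $Lp\ge1$ and $(L/p)^{(\ell-2)/2}p^{\ell-1}\theta=1$, this $u$ satisfies the assumption of Lemma \ref{lem:core}. If $\ell u<n$, apply that lemma with $W$ the complement of $U$. Whp $U$ spans $O(u^2p)=O(L(\ln n)^2)$ edges, and these together with $|W|$ further edges activate $X$. If $\ell u\ge n$, then whp $X$ has only $O(L(\ln n)^2)$ edges. In either case we also have $\wsat(X)=O(n^2p)$ whp.
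\end{proof}

\begin{corollary}\label{cor:main}
Each of the following holds whp, up to a factor $(\ln n)^{O(1)}$.
\begin{enumerate}
\item[{\rm(i)}] If $n^{-1/2}\le p\le n^{-1/3}(\ln n)^{-3}$, then the fundamental group of the clique complex of $\G(n,p)$ has rank $p^{-3}$.
\item[{\rm(ii)}] If $n^{-1}\le\theta\le n^{-1/2}(\ln n)^{-4}$, then the fundamental group of the Linial--Meshulam complex has rank $\theta^{-2}$.
\item[{\rm(iii)}] If $2\ln n/n\le p\le1$, then $\wsat(\G(n,p),C_\ell)$ equals $n+\min\{n^2p,p^{-\ell/(\ell-2)}\}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:main}. In (iii), use the lower bound $n-1$ when $L<n(\ln n)^7$.
\end{proof}

\section{The threshold for stability of cycles}\label{sec:threshold}

We now show that, slightly above the density at which $L=n$, the weak saturation number of a cycle is exactly the same as in $K_n$.

\begin{theorem}\label{thm:threshold}
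Let $\ell\ge3$ be fixed.
\begin{enumerate}
\item[{\rm(i)}] If $2\ln n/n\le p\le n^{-1+2/\ell}(\ln n)^{-7}$, then whp $\wsat(\G(n,p),C_\ell)\gg\wsat(K_n,C_\ell)$.
\item[{\rm(ii)}] If $p\ge n^{-1+2/\ell}\ln n$, then whp $\wsat(\G(n,p),C_\ell)=\wsat(K_n,C_\ell)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We begin with (ii). The case $\ell=3$, where $\wsat(K_n,C_3)=n-1$, is \cite[Theorem 4.4]{BMTZ}. Let $\ell\ge4$, and first let $p=n^{-1+2/\ell}\ln n$ and $G=\G(n,p)$. Put $D=np$, so that $D^{\ell/2}/n\ge(\ln n)^2$. Fix a set $W$ of $\lceil n/2\rceil$ vertices. Whp both $G$ and $G[W]$ are connected. Since $\ell-2\ge\ell/2$, Lemma \ref{lem:path} and the union bound give the following whp.
\begin{itemize}
\item[(P)] For any three distinct vertices $x,y,w$, there are paths of lengths $\ell-2$ and $\ell-1$ from $y$ to $w$ with all interior vertices in $W\setminus\{x\}$.
\end{itemize}

We will activate $G$ from $n-1$ edges if $\ell$ is odd and from $n$ edges if $\ell$ is even. By (P), the same edges then activate every graph $G'$ with $G\subseteq G'\subseteq K_n$. No fewer edges can activate $G'$. Indeed, an activating subgraph is connected, and for even $\ell$ the process started from a spanning tree preserves its bipartition, whereas $G$ is not bipartite by (P). So this construction proves (ii) for all larger $p$ as well.

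Let $j=\lfloor(\ell-1)/2\rfloor$ and $d=\lfloor D/(4\ell)\rfloor$. Outside $W$, grow a tree $T$ of depth $j$ whose root has $\ell d$ children and whose other internal vertices have $d$ children each. As $D^j=o(n)$, the greedy construction succeeds whp by Chernoff's inequality. It exposes only pairs that contain an internal vertex. Splitting the children of the root into $\ell$ equal groups divides the set $U$ of leaves into sets $U_1,\ldots,U_\ell$ of size $u=d^j$. Leaves in different sets are at distance $2j$ in $T$.

Since $up=\Theta(D^{j+1}/n)=\Omega((\ln n)^2)$, whp each vertex of $W$ has a neighbor in each $U_i$. Add to $T$ one edge from each vertex of $W$ to $U$, extend the result to a spanning tree of $G$, and declare this tree active. If $\ell$ is even, declare also one edge of $G[W]$ active. We claim that whp all of $G[W]$ becomes active.

If $\ell=2j+1$, then $T$ activates all edges between distinct sets $U_i$. As $u^{\ell-2}p^{\ell-1}=\Theta((D^{\ell/2}/n)^{\ell-1})$, the claim follows from Lemma \ref{lem:core}.

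If $\ell=2j+2$, then $T$ and an active edge from $x\in W$ to $U_i$ activate all edges from $x$ to $U\setminus U_i$. So all edges between $W$ and $U$ become active. Fix $x\in W$ and condition on its neighborhood $B$ in $W$, which whp has size $\Theta(D)$ for all $x$. Let $W_1,\ldots,W_{j-1}$ be disjoint subsets of $W\setminus(B\cup\{x\})$ of size $\Theta(n)$. For $B'\subseteq B$ with $1\le|B'|\le|B|/2$, apply Lemma \ref{lem:path} to the sets
$$B',\ U_1,\ W_1,\ U_2,\ \ldots,\ W_{j-1},\ U_j,\ B\setminus B'.$$
Here $\mu=\Omega(|B'|(up)^jD^{j+1}/n)$ and $\nu=\Omega(|B'|up)$. So whp (C) applies to all $x\in W$, and the claim follows because $G[W]$ is connected and has an active edge.

Call a vertex {\sl complete} if all its edges to $W$ become active. We have shown that the vertices of $W$ are complete. If $y$ is complete and $xy$ is active, then the paths of length $\ell-2$ in (P) activate all other edges $xw$ with $w\in W$, so $x$ is complete. Moving along the active spanning tree, we find that all vertices are complete. The paths of length $\ell-1$ in (P) now activate the remaining edges. This proves (ii).

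We have also seen that $\wsat(K_n,C_\ell)\le n$ for large $n$. In the range of (i) we have $L\ge n(\ln n)^7$, so (i) follows from Theorem \ref{thm:lower} and Lemma \ref{lem:rank}.
\end{proof}

\begin{remark}
Our bounds leave a polylogarithmic gap. We do not know whether the rank in Theorem \ref{thm:lower}(ii) is $\Theta(L)$, or whether the threshold in Theorem \ref{thm:threshold} is $\Theta(n^{-1+2/\ell})$ for every $\ell$.
\end{remark}

\appendix
\section{Proof of Lemma \ref{lem:count}}\label{app}

We count collapsible sets in terms of the largest adjacency eigenvalue $\lambda(H)$ of their graph $H$, and then bound this eigenvalue for all small subgraphs of $\G(n,p)$.

\begin{lemma}\label{lem:enum}
Let $\lambda\ge1$. Consider the collapsible sets of $t\ge1$ cycles of length $\ell$ that have exactly $b$ free edges and whose union $H$ has vertex set $\{1,\ldots,v\}$, has $e$ edges, and satisfies $\lambda(H)\le\lambda$. Their number is at most $C^tt^{e-t}\lambda^{\ell t-2e+b}$.
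\end{lemma}

\begin{proof}
We describe a random procedure that outputs each such set with probability at least the reciprocal of this bound. To {\sl offer an object at odds $q$} means to accept it with probability $q/(1+q)$.

First give each vertex $x$ a number $D_x$ and each pair $f$ a number $m_f$, independently, each equal to $i\ge1$ with probability $2^{-i}$. Next offer each pair $xy$ at odds $D_xD_y/t$, and let the accepted pairs form the current graph. Then, as long as the current graph has a path $P$ with $\ell-1$ edges that has not been offered, offer the first such path in a fixed order at odds
$$q(P)=\prod_{f\in E(P)}m_f\Big/\prod_{x\text{ interior to }P}D_x.$$
If it is accepted, add the pair of its endpoints to the current graph and record the resulting cycle. The output is the set of recorded cycles.

Fix a set $Z=\{\tau_1,\ldots,\tau_t\}$ as in the statement, with edges $f_1,\ldots,f_t$ and $e-t$ seeds as in Section \ref{sec:lower}. With probability $2^{-3\ell t}$, each $m_f$ with $f\in E(H)$ equals the number of cycles of $Z$ through $f$, and each $D_x$ equals the sum of $m_f$ over the edges of $H$ at $x$. Condition on this, and note that $\sum_xD_x=2\ell t$.

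Consider the run in which the accepted pairs are exactly the seeds and a path is accepted exactly when it is one of the $\tau_i-f_i$. The current graph stays inside $H$. By induction on $i$, every $\tau_i-f_i$ is eventually offered, so the output is $Z$. The probability of this run is at least the product of the accepted odds times $\exp(-\Sigma)$, where $\Sigma$ is the sum of all offered odds. The pairs contribute at most $(2\ell t)^2/(2t)$ to $\Sigma$. The paths contribute at most
$$\sum_{x_1\cdots x_\ell}m_{x_1x_2}\prod_{i=2}^{\ell-1}\frac{m_{x_ix_{i+1}}}{D_{x_i}}=2\ell t,$$
where the sum is over all walks in $H$. So $\Sigma=O(t)$.

For $f=xy\in E(H)$, put $w_f=\sqrt{D_xD_y}/m_f\ge1$. A seed $f$ has odds at least $w_f^2/t$, and
$$q(\tau_i-f_i)=m_{f_i}w_{f_i}^2\prod_{f\in E(\tau_i)}w_f^{-1}.$$
Hence the product of the accepted odds is at least
$$t^{t-e}\prod_{f\in E(H)}w_f^{2-m_f}\ge t^{t-e}\prod_{f:\,m_f\ge2}w_f^{2-m_f}.$$
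Let $\zeta=\sum_{f:\,m_f\ge2}(m_f-2)=\ell t-2e+b$. We have
$$\sum_{f\in E(H)}m_fw_f=\sum_{xy\in E(H)}\sqrt{D_xD_y}\le\frac\lambda2\sum_xD_x=\lambda\ell t.$$
By the inequality of arithmetic and geometric means,
$$\prod_{f:\,m_f\ge2}w_f^{m_f-2}\le\Big(\frac{\lambda\ell t}{\zeta}\Big)^\zeta\le\lambda^\zeta\exp(\ell t),$$
where the middle term is read as $1$ if $\zeta=0$. So $Z$ is the output with probability at least $C^{-t}t^{t-e}\lambda^{-\zeta}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:count}]
Let $0<c_1<1$ be a constant to be chosen. Since $\Lambda>2\ell$, we have $n(\ln n)^2\ll M\le n^2p$. Put $\lambda=(2\ell+5)\sqrt{Mp}$. We first show that whp every subgraph $H$ of $G$ with at most $\ell M$ edges has $\lambda(H)\le\lambda$, by splitting pairs into light and heavy ones as in \cite{FKS}.

Let $x$ be a nonnegative unit vector and put $s=\sqrt{p/M}\ge1/n$. The pairs with $x_ux_v\le s$ contribute at most $2\ell Ms$ to the quadratic form of $H$ at $x$. In every other pair, both coordinates exceed $s$. Divide the coordinates exceeding $s$ into $O(\ln n)$ dyadic classes, and let $x^{(i)}$ be the restriction of $x$ to the $i$-th class. If two classes contain a pair with $x_ux_v>s$, then all products between them exceed $s/4$. Summing $(x^{(i)})^{\mathsf T}\mathbf Ax^{(j)}$ over these pairs of classes and using Theorem \ref{thm:spectral}, we bound the remaining contribution by
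$$p\sum_{x_ux_v>s/4}x_ux_v+\|\mathbf A-p\mathbf J\|\Big(\sum_i\|x^{(i)}\|\Big)^2\le\frac{4p}s\sum_{u,v}x_u^2x_v^2+O\big(\sqrt{np}\,\ln n\big)=\big(4+o(1)\big)\sqrt{Mp}.$$
This proves the eigenvalue bound.

It suffices to prove the lemma for nonempty sets with a connected graph, since both cells and free edges add up over components. Fix the numbers $t\le M$, $v$, $e$ and $b\ge1$ of cells, vertices, edges and free edges, and put $\sigma=e-t$ and $\xi=\ell t-2e$. Then $|\xi|\le\ell t$, and $\sigma\ge v-1$ by Lemma \ref{lem:rank}. Since $t^v/v!\le\exp(t)$ and $n,t\le M$,
$$\binom nvt^\sigma\le\exp(t)\,n^vt^{\sigma-v}\le\exp(t)\,M^{\sigma+1}.$$
By Lemma \ref{lem:enum} and \eqref{eq:weight}, the expected number of such collapsible sets in $X$ with eigenvalue at most $\lambda$ is at most
$$\binom nvC^tt^\sigma\lambda^{\xi+b}L^{-\sigma}(Lp)^{-\xi/2}\le M\lambda^bC_2^t\Big(\frac ML\Big)^{\sigma+\xi/2}=M\lambda^b\Big(C_2c_1^{\ell/2-1}\Big)^t,$$
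where $C_2$ depends only on $\ell$. Choose $c_1$ so that the last bracket is at most $\exp(-1)$. If $t>\beta b=20b\ln n$, the expectation is then at most $n^{2+2b-20b}\le n^{-16}$. There are $O(n^7)$ choices of $t,v,e,b$, so whp no such set exists.
\end{proof}

\end{document}
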